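\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Card}{Card}
\newcommand{\sto}{\mathrm{Sto}}
\newcommand{\sect}{\mathrm{Sect}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Mz}{M^{(0)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The Killing form and Stokes matrices]{The Killing form and the Stokes matrices of the tt*-Toda equations}
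\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guest and Ho showed that the Stokes data of the tt*-Toda equations is governed by a bipartite Coxeter element, and that the space of this data is a Steinberg cross-section. We give a short proof, uniform in the Lie algebra, which assumes nothing about Coxeter elements or the Coxeter Plane. Its starting point is that, if $E$ is a real cyclic element and $s$ is the Coxeter number, then $(\ad E)^s$ is a symmetric or skew-symmetric operator on the real Cartan subalgebra. We also give direct proofs of their formula for the Stokes data of a solution in terms of its asymptotics, and of their parametrization of this data by the Weyl alcove.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this article is a theorem of Guest and Ho \cite{GH} which links the Stokes Phenomenon with the work of Kostant and Steinberg on root systems. We shall deduce it from the spectral theorem and the first properties of Weyl chambers.

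The tt*-Toda equations originate in the topological-antitopological fusion of Cecotti and Vafa \cite{CV}. In \cite{GH} they were defined for every complex simple Lie group $G$, and were studied through a meromorphic o.d.e.\ whose isomonodromic deformations they describe. The leading coefficient of this o.d.e.\ is conjugate to $-E_+$, where $E_+$ is a cyclic element in the sense of Kostant. Each root $\beta$ with respect to the centralizer of $E_+$ gives a singular direction, the ray through $\beta(-E_+)\in\bC^\ast$, and each singular direction carries a Stokes factor. One element $\Mz\in G$ encodes all these factors. For $G$ of rank $l>1$ and Coxeter number $s$, the main result of \cite{GH} (Theorems 4.6, 5.7 and 5.13 there) has three parts:

\smallskip
(A) There are $2s$ singular directions $d_1,\dots,d_{2s}$, equally spaced.

(B) The roots on $d_1,\dots,d_s$ form a positive system. Its simple roots are the roots on $d_1$ and $d_s$, these being the two colour classes of the Dynkin diagram. The associated Coxeter element carries the roots on $d_j$ to those on $d_{j+2}$.

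(C) The space of possible $\Mz$ is a Steinberg cross-section. Thus, for simply-connected $G$, it parametrizes the regular conjugacy classes.
\smallskip

In \cite{GH}, (A) is proved for the classical Lie algebras by using their standard representations, and in general by an identification with the Coxeter Plane. The latter rests on \cite{Ko10} and on the Perron-Frobenius construction of that plane (cf.\ \cite{St59}). The proof of (B) uses Kostant's theorem that the principal element represents a Coxeter element \cite{Ko59}, his description of inversion sets \cite{Ko85}, a lemma on root strings, and separate counts for even and odd $s$. Kostant's theorem and the Perron-Frobenius vector are also the means of locating the cyclic element in affine Toda field theory (\cite{Fr},\cite{FLO},\cite{BS}) and in the recent article \cite{Ze}. For the closely related Kloosterman connections, Hohl and Jakob \cite{HJ} reach the Steinberg cross-section more quickly, by quoting from \cite{BBMY} a description of the singularity in terms of the braid of a regular elliptic element of minimal length.

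None of these results is assumed here. Our proof has two steps. First, the numbers $\beta(E_+)^s$ are the eigenvalues of $(\ad E_+)^s$ on the original Cartan subalgebra. Up to a scalar this operator is real, and it is symmetric or skew-symmetric for the Killing form. This confines the singular directions to $2s$ rays (Proposition \ref{rays}). Second, if a simple root lay on neither $d_1$ nor $d_s$, the corresponding fundamental coweight would be fixed by the principal element, which is impossible. Statements (A) and (B) follow (Theorem \ref{headtail}), and Kostant's theorem and the two-colouring come out as consequences. Statement (C) is then a rearrangement of a product, as it is in \cite{GH} (Theorem \ref{section}).

Several ingredients are borrowed. The orbit sums of Lemma \ref{orbits} are Kostant's (\cite{Ko59}; \cite{Ko10}, Theorem 1.10). In \cite{Fr},\cite{FLO},\cite{Ko10} they diagonalize the mass matrix, which gives the absolute values of the $\beta(E_+)$; we apply a different operator to them and obtain the arguments. Bilinear forms defined by a power of $\ad X$ are familiar for nilpotent $X$ (see e.g.\ \cite{EJK}, section 5). Ordering the roots by means of a regular eigenvector goes back to \cite{Ko59} and \cite{Sp}. We have not seen either of the two steps above in the literature.

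Apart from textbook material we quote two results, both used for the same purposes in \cite{GH}. Boalch's theory \cite{Bo} is needed to define the Stokes data. Steinberg's theorem \cite{St65} says that his cross-section parametrizes the regular classes; it plays no part in identifying the space of Stokes data with that cross-section.

Section \ref{back} fixes notation, and sections \ref{data} and \ref{lie} contain the proof of (A), (B), (C). Section \ref{local} treats the applications (Theorems 6.7 and 6.9 of \cite{GH}): the formula for $\Mz$ in terms of the asymptotics of a solution at zero, and the bijection with the Weyl alcove. There a limit of linear o.d.e.\ on a compact arc and a convex minimization take the place of the loop group factorization and auxiliary connection of \cite{GIL},\cite{GH}. Appendix \ref{regular} recalls why $E_+$ is regular semisimple.

\section{Background on the tt*-Toda equations}\label{back}

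\noindent{\em Lie-theoretic notation}

Let $\fg$ be a complex simple Lie algebra of rank $l$, and $G$ a connected complex Lie group with Lie algebra $\fg$, regarded as a matrix group. Fix a Cartan subalgebra $\fh$, with roots $\Delta$ and simple roots $\alpha_1,\dots,\alpha_l$. Write the highest root as $-\alpha_0=\sum_{i=1}^l q_i\alpha_i$ and put $q_0=1$, so that
\[
\textstyle
\sum_{i=0}^l q_i\alpha_i=0.
\]
For us the Coxeter number is simply $s=\sum_{i=0}^l q_i$.

Let $B$ be a positive multiple of the Killing form, and let $H_\alpha\in\fh$ be $B$-dual to $\alpha$. On the real span $\fh_\sharp$ of the $H_\alpha$ the form $B$ is positive definite. We use a Weyl basis $e_\alpha$, $\alpha\in\Delta$ (\cite{He}, chapter III). Thus $[e_\alpha,e_{-\alpha}]=H_\alpha$; the $H_\alpha$ and $e_\alpha$ span a real form $\fg_{\rm split}$; and the elements $\ii H_\alpha$, $e_\alpha-e_{-\alpha}$, $\ii(e_\alpha+e_{-\alpha})$ span a compact real form.

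Given nonzero complex numbers $c^\pm_0,\dots,c^\pm_l$, put
\[
E_\pm=\sum_{i=0}^l c_i^\pm e_{\pm\alpha_i},
\qquad
E=\sum_{i=0}^l \sqrt{q_i}\, e_{\alpha_i}.
\]
Choose $c$ with $c^s=\prod_{i=0}^l(c_i^+/\sqrt{q_i})^{q_i}$. Then
\begin{equation}\label{normalize}
E_+=c\,\Ad(h)E\quad\text{for some } h\in\exp\fh.
\end{equation}
Indeed, we can choose $h$ to match the coefficients of $e_{\alpha_1},\dots,e_{\alpha_l}$, and the choice of $c$ then matches those of $e_{\alpha_0}$. The element $E_+$ is regular semisimple (Appendix \ref{regular}).

Define $x_0\in\fh_\sharp$ by $\alpha_i(x_0)=1$ for $1\le i\le l$, and put
\[
\omega=e^{2\pi\ii/s},\qquad P_0=e^{2\pi\ii x_0/s}\in G,\qquad \tau=\Ad P_0.
\]
$P_0$ is called the principal element. For each root $\alpha$ we have $\tau e_\alpha=\omega^{\alpha(x_0)}e_\alpha$, where $\alpha(x_0)$ is an integer and $0<|\alpha(x_0)|\le s-1=-\alpha_0(x_0)$. Hence
\begin{equation}\label{tau}
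\tau^s=1,\qquad \Ker(\tau-1)=\fh,\qquad \tau E_\pm=\omega^{\pm1}E_\pm.
\end{equation}

We shall use the following basic facts about root systems (\cite{Bou}, V.3 and VI.1). The sum of two distinct non-orthogonal simple roots is a root. The reflection in a simple root permutes the other positive roots. The Weyl group acts simply transitively on positive systems. Finally, each of its orbits contains at most one vector which is dominant for a given positive system, i.e.\ on which all roots of that system are nonnegative.

\medskip
\noindent{\em The equations}

Let $\nu$ be the nontrivial symmetry of the Dynkin diagram in types $A_l$ $(l>1)$, $D_{2n+1}$, $E_6$, and the identity otherwise; put $\nu(0)=0$. Let $\sigma$ be the isometry of $\fh_\sharp$ with $\alpha_i\circ\sigma=\alpha_{\nu(i)}$. Assume that the numbers $k_i=c_i^+c_i^-$ satisfy $k_i=k_{\nu(i)}>0$. The tt*-Toda equations of \cite{GH} are
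\begin{equation}\label{toda}
2w_{z\bar z}=-\sum_{i=0}^l k_ie^{-2\alpha_i(w)}H_{\alpha_i},\qquad \sigma(w)=w,
\end{equation}
for an $\fh_\sharp$-valued function $w$ of $x=|z|$. With $\tilde E_\pm=\Ad(e^{\mp w})E_\pm$, the associated meromorphic o.d.e.\ is
\begin{equation}\label{ode}
\frac{d\Psi}{d\zeta}=
\left(-\frac1{\zeta^2}\tilde E_+-\frac1\zeta\, xw_x+x^2\tilde E_-\right)\Psi.
\end{equation}
As in \cite{GH}, the Stokes data is taken at $\zeta=0$. Until section \ref{local} we keep $x$ fixed, and $w,w_x$ can be any elements of $\fh$.

\section{Singular directions and Stokes data}\label{data}

\subsection{The singular directions}\label{data1}

The centralizer $\fh'$ of $E_+$ is a Cartan subalgebra. Denote its roots by $\Delta'$, its root spaces by $\fg'_\beta$, and its Weyl group by $W'$. Note that $\beta(E_+)\ne0$ for all $\beta\in\Delta'$. By (\ref{tau}), $P_0$ normalizes $\fh'$, so it represents an element
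\[
\gamma=\tau|_{\fh'}\in W'.
\]
This acts on roots by $\gamma\beta=\beta\circ\gamma^{-1}$, and we have
\begin{equation}\label{rotate}
\tau\fg'_\beta=\fg'_{\gamma\beta},\qquad (\gamma\beta)(E_+)=\omega^{-1}\beta(E_+).
\end{equation}
For each $\beta\in\Delta'$ choose a nonzero $e'_\beta\in\fg'_\beta$, and put $Z_\beta=\sum_{n=0}^{s-1}\tau^ne'_\beta$.

\begin{lm}[Kostant]\label{orbits}
(i) $\gamma$ fixes no nonzero vector of $\fh'$.

(ii) $\gamma$ has $l$ orbits in $\Delta'$, each with $s$ elements. The $Z_\beta$, with one $\beta$ from each orbit, form a basis of $\fh$.
\end{lm}

\begin{proof}
(i) A fixed vector lies in $\fh$ and commutes with $E_+$, so every $\alpha_i$ vanishes on it. (ii) Each orbit has $s$ elements, by (\ref{rotate}) and $\tau^s=1$. In view of (i), the stated vectors form a basis of the fixed space of $\tau$ in $\fh'\oplus\bigoplus_\beta\fg'_\beta$. This space is $\fh$, which has dimension $l$.
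\end{proof}

The singular directions of (\ref{ode}) are the rays through the points $\beta(-E_+)$, $\beta\in\Delta'$. The next observation locates them.

\begin{pro}\label{rays}
For every $\beta\in\Delta'$, the number $(\beta(E_+)/c)^s$ is real if $s$ is even, and purely imaginary if $s$ is odd.
\end{pro}

\begin{proof}
The operator $(c^{-1}\ad E_+)^s$ commutes with $\tau$, so it restricts to an operator $T$ on $\fh$. By (\ref{rotate}),
\[
TZ_\beta=(\beta(E_+)/c)^s\,Z_\beta.
\]
As $\Ad(h)$ is the identity on $\fh$, (\ref{normalize}) gives $T=(\ad E)^s|_{\fh}$. Hence $T$ preserves the Euclidean space $\fh\cap\fg_{\rm split}=\fh_\sharp$. By invariance of $B$,
\[
B(TX,Y)=(-1)^sB(X,TY).
\]
So $T$ is a real symmetric operator for even $s$, and a real skew-symmetric operator for odd $s$.
\end{proof}

\begin{ex}
Let $\fg=\fsl_{n+1}\bC$, so $s=n+1$, and let $E_+=E$ be the cyclic permutation matrix. Conjugation by $E$ acts on the diagonal matrices as a cyclic shift $S$, and $T=(S-1)^s$. Its transpose is $(S^{-1}-1)^s=(-1)^sT$. The numbers $\beta(E_+)$ are
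\[
\omega^a-\omega^b=2\ii\sin\tfrac{\pi(a-b)}{s}\; e^{\pi\ii(a+b)/s},
\qquad 0\le a\ne b\le n,
\]
in agreement with the proposition.
\qed
\end{ex}

The set $\{u\in\bC^\ast\mid(\ii u/c)^s\in\bR\}$ consists of $2s$ equally spaced rays, and Proposition \ref{rays} says that every singular direction is one of them. Call any one of these rays $d_1$, and let $\theta_1$ be its angle. For $j\in\bZ$ let $d_j$ be the ray with angle $\theta_j=\theta_1-(j-1)\pi/s$, and put
\[
\cR_j=\{\beta\in\Delta'\mid\beta(-E_+)\in d_j\}.
\]
Then $\Delta'=\cR_1\sqcup\dots\sqcup\cR_{2s}$, and
\begin{equation}\label{shift}
-\cR_j=\cR_{j+s},\qquad \gamma\cR_j=\cR_{j+2},\qquad \Card\cR_j+\Card\cR_{j+1}=l.
\end{equation}
The second formula comes from (\ref{rotate}). It shows that $\cR_j\sqcup\cR_{j+1}$ meets each $\gamma$-orbit exactly once, and this gives the third.

\subsection{The Stokes data}\label{data2}

This subsection recalls the definitions of \cite{GH}, section 4. Let $U_\beta=\exp\fg'_\beta$. The Stokes group of $d_j$ is the unipotent group
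\[
\textstyle
\sto(d_j)=\exp\bigoplus_{\beta\in\cR_j}\fg'_\beta=\prod_{\beta\in\cR_j}U_\beta,
\]
where the product may be taken in any order. In the universal cover of $\bC^\ast$, let $\sect_j$ be the sector $\theta_j-\frac\pi2<\arg\zeta<\theta_{j-1}+\frac\pi2$.

In the equation for $e^w\Psi$, the coefficients of $\zeta^{-2}$ and $\zeta^{-1}$ are $-E_+$ and $-xw_x$. The exponent of formal monodromy is the $\fh'$-component of the latter. It is zero, because $\fh\subseteq\bigoplus_\beta\fg'_\beta$ by Lemma \ref{orbits}. Moreover $\sect_j$ has opening greater than $\pi$, and no singular direction lies strictly between $d_{j-1}$ and $d_j$. So the general theory of double poles with regular semisimple leading coefficient reads as follows.

\begin{pro}[\cite{Bo}, Lemma 2.1, Theorem 2.5, Lemma 2.7]\label{boalch}
Equation (\ref{ode}) has a unique formal solution of the form
\[
\Psi_f=e^{-w}\hat F(\zeta)\,e^{E_+/\zeta},\qquad \hat F\in G(\bC[[\zeta]]),\quad \hat F(0)=I.
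\]
For each $j$ there is a unique $G$-valued holomorphic solution $\Psi_j$ which is asymptotic to $\Psi_f$ as $\zeta\to0$ in $\sect_j$. After analytic continuation, $\Psi_{j+1}=\Psi_jK_j$ with $K_j\in\sto(d_j)$.
\end{pro}

The $K_j$ are the Stokes factors.

\begin{df}
We put $\Mz=K_1K_2P_0$. The space of abstract Stokes data is
$\cM=\sto(d_1)\,\sto(d_2)\,P_0$.
\end{df}

By (\ref{tau}), the substitution $\Psi(\zeta)\mapsto P_0\Psi(\omega\zeta)P_0^{-1}$ preserves equation (\ref{ode}) and the form of $\Psi_f$. (On the universal cover, multiplication by $\omega$ adds $2\pi/s$ to the argument.) By uniqueness it fixes $\Psi_f$ and sends $\Psi_j$ to $\Psi_{j+2}$. Therefore $K_{j+2}=P_0K_jP_0^{-1}$ and
\begin{equation}\label{partial}
P_0\Psi_1(\omega\zeta)=\Psi_1(\zeta)\Mz.
\end{equation}
Since $\sto(d_1)\cap\sto(d_2)=\{I\}$, the element $\Mz\in\cM$ determines $K_1$ and $K_2$, and hence all Stokes factors. By (\ref{partial}), its $s$-th power is the monodromy of $\Psi_1$ times the central element $P_0^s$.

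\section{Lie-theoretic structure of the Stokes data}\label{lie}

We now determine the sets $\cR_j$, and then the space $\cM$. The only inputs from section \ref{data} are Lemma \ref{orbits} (i) and the formulae (\ref{shift}). The initial ray $d_1$ remains arbitrary.

\subsection{The head and the tail}

For each $j$, the set
\[
\Delta'_j=\cR_j\sqcup\cR_{j+1}\sqcup\dots\sqcup\cR_{j+s-1}
\]
is a positive system, for it consists of the roots $\beta$ such that $\beta(-E_+)$ lies in an open half-plane whose boundary contains none of the rays. By (\ref{shift}), $\gamma\Delta'_0=\Delta'_2$ and
\begin{equation}\label{flip}
\Delta'_0=(\Delta'_1\setminus\cR_s)\sqcup(-\cR_s),\qquad
\Delta'_2=(\Delta'_1\setminus\cR_1)\sqcup(-\cR_1).
\end{equation}
Let $\Pi'$ be the set of simple roots of $\Delta'_1$, and write $R_\beta\in W'$ for the reflection in $\beta$. To match the notation of \cite{GH}, we put $\Pi'_2=\cR_1$ (the head) and $\Pi'_1=\cR_s$ (the tail).

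\begin{thm}\label{headtail}
(i) $\Pi'=\Pi'_1\sqcup\Pi'_2$, and each of $\Pi'_1,\Pi'_2$ consists of mutually orthogonal roots.

(ii) $\gamma$ is the Coxeter element $\tau_2\tau_1$, where $\tau_a=\prod_{\beta\in\Pi'_a}R_\beta$.

(iii) $\cR_{2n+1}=\gamma^n(\Pi'_2)$ and $\cR_{2n}=\gamma^n(-\Pi'_1)$ for all $n\in\bZ$. If $l>1$, all $2s$ rays $d_j$ are singular directions.
\end{thm}

\begin{proof}
(i) Suppose that $\beta\in\Pi'$ belongs to neither $\cR_1$ nor $\cR_s$. Define $\epsilon\in\fh'$ by requiring that $\beta(\epsilon)=1$ and that the other simple roots vanish on $\epsilon$.

Evaluation at $-E_+$ maps $\Delta'_1$ into a sector of angle less than $\pi$, with edges $d_1$ and $d_s$. A sum of nonzero vectors in this sector lies on an edge only if each summand does. So $\beta$ does not occur when a root of $\cR_1\sqcup\cR_s$ is written as a sum of simple roots; that is, these roots vanish on $\epsilon$. By (\ref{flip}), $\epsilon$ is dominant for both $\Delta'_0$ and $\Delta'_2$. Thus $\gamma\epsilon$ and $\epsilon$ are both dominant for $\gamma\Delta'_0=\Delta'_2$, which forces $\gamma\epsilon=\epsilon$. This contradicts Lemma \ref{orbits} (i).

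Hence $\Pi'\subseteq\cR_1\sqcup\cR_s$. As $\cR_s=-\cR_0$, both sides have $l$ elements by (\ref{shift}), so they are equal. If two distinct roots of $\cR_1$ were not orthogonal, their sum would be a non-simple root in $\cR_1$. The same applies to $\cR_s$.

(ii) By (i), the involution $\tau_a$ negates the roots in $\Pi'_a$ and permutes the other roots in $\Delta'_1$. So (\ref{flip}) says that $\Delta'_0=\tau_1\Delta'_1$ and $\Delta'_2=\tau_2\Delta'_1$. Then $\gamma\tau_1\Delta'_1=\tau_2\Delta'_1$, whence $\gamma\tau_1=\tau_2$.

(iii) The formulae follow from (\ref{shift}). If $l>1$, the simple roots are not all mutually orthogonal, since $\fg$ is simple. By (i), neither $\Pi'_1$ nor $\Pi'_2$ is empty, so no $\cR_j$ is empty.
\end{proof}

This proves (A) and (B). In particular $\cR_2=\gamma(-\Pi'_1)$ and $\cR_{s-1}=\gamma^{-1}(-\Pi'_2)$. One also reads off from (\ref{shift}) that the fundamental domain $\cR_1\sqcup\cR_2$ for $\gamma$ is the set of positive roots made negative by $\gamma^{-1}$.

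\subsection{The Steinberg cross-section}

Order the simple roots as $\Gamma=(\beta_1,\dots,\beta_l)$, where $\beta_1,\dots,\beta_p$ is any listing of $\Pi'_2$ and $\beta_{p+1},\dots,\beta_l$ is any listing of $\Pi'_1$. By Theorem \ref{headtail} (ii) there are representatives $n_i\in G$ of the $R_{\beta_i}$ with $n_1\cdots n_l=P_0$: choose the first $l-1$ freely and solve for the last. With this normalization, which is that of \cite{GH}, the Steinberg cross-section is
\[
\cR^\Gamma=U_{\beta_1}n_1\,U_{\beta_2}n_2\cdots U_{\beta_l}n_l.
\]

\begin{thm}\label{section}
$\cM=\cR^\Gamma$.
\end{thm}

\begin{proof}
Moving each $n_i$ to the right gives $\cR^\Gamma=U_{\delta_1}\cdots U_{\delta_l}P_0$, where $\delta_i=R_{\beta_1}\cdots R_{\beta_{i-1}}\beta_i$. By orthogonality, $\delta_i=\beta_i$ for $i\le p$, and $\delta_i=\tau_2\beta_i=\gamma(-\beta_i)$ for $i>p$. So the $\delta_i$ run through $\cR_1$ and then through $\cR_2$.
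\end{proof}

From now on let $G$ be simply-connected, and let $\chi:G\to\bC^l$ be the map whose components are the characters of the fundamental representations. An element of $G$ is regular if its centralizer has dimension $l$.

\begin{pro}[\cite{St65}, Theorems 1.4, 7.9 and section 6]\label{steinberg}
For any ordering of the simple roots and any representatives $n_i$, the set $U_{\beta_1}n_1\cdots U_{\beta_l}n_l$ consists of regular elements, meets each regular conjugacy class exactly once, and is mapped isomorphically onto $\bC^l$ by $\chi$. Two elements of $G$ have the same image under $\chi$ if and only if their semisimple parts are conjugate.
\end{pro}

Together with Theorem \ref{section}, this completes the proof of (C):

\begin{cor}\label{canonical}
$\cM$ is a set of representatives of the regular conjugacy classes of $G$. If $C^\Gamma:\bC^l\to\cR^\Gamma$ denotes the inverse of $\chi|_{\cR^\Gamma}$, then $\Mz=C^\Gamma(\chi(\Mz))$.
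\end{cor}

\section{Stokes data of solutions near zero}\label{local}

We say that a solution $w$ of (\ref{toda}), defined for all sufficiently small $x>0$, has {\em asymptotic data} $m\in\fh_\sharp$ if $w/\log x\to-m$ as $x\to0$. Let $t=\log x$, and denote $d/dt$ by a dot. The differential equation in (\ref{toda}) becomes
\begin{equation}\label{radial}
\ddot w=-2\sum_{i=0}^l y_iH_{\alpha_i},\qquad y_i=k_ie^{2t-2\alpha_i(w)}>0.
\end{equation}
Given $m$, we put $a_i=1+\alpha_i(m)$ for $0\le i\le l$.

\begin{lm}\label{decay}
If $w$ has asymptotic data $m$, then each $y_i$ is integrable near $t=-\infty$, each $a_i$ is nonnegative, and $\dot w\to-m$ as $t\to-\infty$.
\end{lm}

\begin{proof}
We have $t^{-1}\log y_i\to2a_i$. Since $\sum_{i=0}^l q_ia_i=s$, some $a_j$ is positive, and this $y_j$ is integrable. Let $i\ne j$. Any $l$ of $\alpha_0,\dots,\alpha_l$ are linearly independent, so there is $\xi\in\fh_\sharp$ with $\alpha_i(\xi)=1$ and $\alpha_n(\xi)=0$ for $n\ne i,j$. The function $v=B(w,\xi)$ satisfies $\ddot v=-2y_i-2\alpha_j(\xi)y_j$. If $y_i$ were not integrable, $\dot v$ and hence $v/t$ would tend to $+\infty$, whereas $v/t\to-B(m,\xi)$.

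So all $y_i$ are integrable, which excludes $a_i<0$. By (\ref{radial}), $\dot w$ has a limit, and this must be the limit of $w/t$.
\end{proof}

We compute $\Mz$ by letting $x\to0$ in the isomonodromic family, a familiar device in Painlev\'e theory (cf.\ \cite{Ji}). By Corollary \ref{canonical} only characters are needed. These are continuous, so resonant $m$ need no separate treatment.

\begin{thm}\label{formula}
Let $w$ be any solution of (\ref{toda}) with asymptotic data $m$. Then $\Mz$ is independent of $x$, and
\[
\Mz=C^\Gamma\big(\chi(e^{2\pi\ii(m+x_0)/s})\big).
\]
Its semisimple part is conjugate to $e^{2\pi\ii(m+x_0)/s}$.
\end{thm}

\begin{proof}
Put $X_\pm=x\tilde E_\pm=\sum_{i=0}^l c_i^\pm\sqrt{y_i/k_i}\;e_{\pm\alpha_i}$. For $\mu=e^{\ii\phi}$, $\phi\in\bR$, consider the usual Lax pair
\[
A=-\mu^{-1}X_+-\dot w+\mu X_-,\qquad L=\mu^{-1}X_++\mu X_-.
\]
From $\dot X_\pm=X_\pm\mp[\dot w,X_\pm]$, $[X_+,X_-]=\sum_i y_iH_{\alpha_i}$ and (\ref{radial}) we obtain
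\[
\dot A-\mu\,\partial_\mu L-[L,A]=-\ddot w-2[X_+,X_-]=0.
\]
Hence the system $\partial_\phi\Phi=\ii A\Phi$, $\partial_t\Phi=L\Phi$ has a $G$-valued solution $\Phi(t,\phi)$. By (\ref{tau}), $P_0\Phi(t,\phi+2\pi/s)$ is also a solution, so it equals $\Phi(t,\phi)N$ for a constant $N\in G$.

For fixed $t$, the first equation of the system is (\ref{ode}) on the circle $\zeta=\mu/x$. There $\Psi_1$ and $\Phi$ differ by a right factor independent of $\phi$, so $\Mz$ is conjugate to $N$ by (\ref{partial}). In turn, for every $t$, $N$ is conjugate to $P_0Y_t(2\pi/s)$, where $Y_t(\phi)=\Phi(t,\phi)\Phi(t,0)^{-1}$ is the solution of
\[
\partial_\phi Y_t=\ii AY_t,\qquad Y_t(0)=I.
\]
By Lemma \ref{decay}, $\sum_iy_i\to0$ along some sequence $t_n\to-\infty$, and along this sequence $A\to m$ uniformly in $\phi$. Thus $Y_{t_n}(2\pi/s)\to e^{2\pi\ii m/s}$, and
\[
\chi(\Mz)=\chi(N)=\chi(P_0e^{2\pi\ii m/s})=\chi(e^{2\pi\ii(m+x_0)/s}).
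\]
Now apply Corollary \ref{canonical} and Proposition \ref{steinberg}.
\end{proof}

It remains to decide which $m$ occur.

\begin{pro}\label{exist}
A solution of (\ref{toda}) with asymptotic data $m$ exists if and only if $\sigma(m)=m$ and $\alpha_i(m)\ge-1$ for $0\le i\le l$.
\end{pro}

\begin{proof}
Necessity follows from $\sigma(w)=w$ and Lemma \ref{decay}. For sufficiency, write $w=-mt+f$. Then (\ref{radial}) is the Euler-Lagrange equation of
\[
J(f)=\int_{-\infty}^0\Big(\tfrac12B(\dot f,\dot f)+\sum_{i=0}^lk_ie^{2a_it-2\alpha_i(f)}\Big)\,dt.
\]
We minimize $J$ on the Hilbert space of locally absolutely continuous $f:(-\infty,0]\to\fh_\sharp$ with $f(0)=0$ and $\dot f\in L^2$.

For $f=-m\log(1-t)$ the $i$-th summand is $k_ie^{2a_it}(1-t)^{2a_i-2}$. This is integrable whether $a_i>0$ or $a_i=0$, so $J(f)<\infty$. The functional is coercive and strictly convex. It is weakly lower semicontinuous by Fatou's lemma, since weak convergence in this space implies pointwise convergence. Hence it has a unique minimizer $f$.

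Compactly supported variations show that $w=-mt+f$ satisfies (\ref{radial}) weakly, and therefore classically, as the right hand side is continuous. Since $J$ is $\sigma$-invariant, uniqueness gives $\sigma(f)=f$. Finally $|f(t)|\le|t|^{1/2}\|\dot f\|_{L^2}$, so $w/t\to-m$.
\end{proof}

We realize the fundamental Weyl alcove in $\fh_\sharp$, as
\[
\fA=\{\eta\in\fh_\sharp\mid\alpha_i(\eta)\ge0\ (1\le i\le l),\ -\alpha_0(\eta)\le1\}.
\]
Let $\fA^\sigma$ be the subset fixed by $\sigma$. Outside types $A_l$, $D_{2n+1}$, $E_6$ it is all of $\fA$.

\begin{thm}\label{alcove}
The map $\eta\mapsto C^\Gamma(\chi(e^{2\pi\ii\eta}))$ is a bijection from $\fA^\sigma$ onto the set of Stokes data $\Mz$ of those solutions of (\ref{toda}) which have asymptotic data at zero.
\end{thm}

\begin{proof}
Since $\sigma(x_0)=x_0$ and $\alpha_0(x_0)=1-s$, the conditions of Proposition \ref{exist} say exactly that $\eta=(m+x_0)/s$ lies in $\fA^\sigma$. By Theorem \ref{formula}, the map has the stated image.

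If $\eta$ and $\eta'$ have the same image, then $e^{2\pi\ii\eta}$ and $e^{2\pi\ii\eta'}$ are conjugate in $G$, hence under the Weyl group of $\fh$. As $G$ is simply-connected, $\eta$ and $\eta'$ lie in one orbit of the affine Weyl group. Such an orbit meets $\fA$ only once (\cite{Bou}, VI.2), so $\eta=\eta'$.
\end{proof}

\appendix
\section{Regularity of the cyclic element}\label{regular}

The following fact, due to Kostant \cite{Ko59}, is presupposed by the definition of the Stokes data. We include the standard argument for completeness.

\begin{lm}
$E_+$ is semisimple, and its centralizer is a Cartan subalgebra.
\end{lm}

\begin{proof}
By (\ref{normalize}) it suffices to consider $E$. Put $E^\ast=\sum_{i=0}^l\sqrt{q_i}\,e_{-\alpha_i}$. For $i\ne j$ the difference $\alpha_i-\alpha_j$ is not a root, so $[E,E^\ast]=\sum_{i=0}^l q_iH_{\alpha_i}=0$. Thus $E-E^\ast$ and $\ii(E+E^\ast)$ are commuting elements of the compact real form, and $E$ is semisimple. It therefore lies in a Cartan subalgebra, and we need only show that $\dim\Ker\ad E\le l$.

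Write $x_0=\sum_{i=1}^lr_iH_{\alpha_i}$. The elements $x_0$, $e_0=\sum_{i=1}^l\sqrt{q_i}\,e_{\alpha_i}$ and $f_0=\sum_{i=1}^l(r_i/\sqrt{q_i})\,e_{-\alpha_i}$ satisfy $[x_0,e_0]=e_0$, $[x_0,f_0]=-f_0$, $[e_0,f_0]=x_0$, so they span a copy of $\fsl_2\bC$. As $\ad x_0$ has integer eigenvalues, each irreducible summand of $\fg$ contains exactly one line killed by $x_0$, as well as exactly one line killed by $e_0$. Hence $\dim\Ker\ad e_0=\dim\fh=l$. Finally $e^{-r}\Ad(e^{rx_0})E\to e_0$ as $r\to\infty$, so $\dim\Ker\ad E\le l$ by semicontinuity of rank.
\end{proof}

\end{document}
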